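# EFFICIENCY OF THE LOGIT-MLE SEQUENTIAL DESIGN FOR GENERAL RESPONSE CURVES WITH APPLICATIONS TO SENSITIVITY TESTS

Claude

*Autonomous unpublished manuscript*

Sensitivity tests use binary responses to locate a quantile of an unknown response curve. The logit-MLE design of Wu (1985) refits a two-parameter logistic curve after each response and takes the next observation at the fitted quantile. Wu argued heuristically that this design is consistent and efficient whether or not the true curve is logistic. We prove this for the original recursion, with no truncation of the slope, the steps or the levels. The true curve need only be nondecreasing and have a positive derivative at the target. The fitted slope is also consistent, which gives distribution-free confidence intervals. An example shows that confining the levels to a bounded interval can destroy consistency.

**1. Introduction.** In the testing of explosives, in bioassay and in psychophysics, a specimen is exposed to a stimulus and either responds or does not. Observations are costly, so each stimulus level is chosen in the light of the earlier outcomes. Let $x_n$ be the $n$th level, $Y_n\in\{0,1\}$ the response and $\mathcal F_n$ the history of the first $n$ trials. Then
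$$P(Y_n=1\mid\mathcal F_{n-1})=M(x_n),\tag{1.1}$$
where $M$ is unknown. The aim is to find the level $\theta$ at which $M$ takes a given value $p\in(0,1)$. Our only assumption is that
$$M\text{ is nondecreasing},\qquad M(\theta)=p,\qquad M'(\theta)=\gamma\in(0,\infty).\tag{1.2}$$

The classical design is the recursion $x_{n+1}=x_n-(Y_n-p)/(n\beta)$ of Robbins and Monro (1951). Its asymptotic variance is smallest when $\beta$ equals the unknown $\gamma$, and is then $p(1-p)/(n\gamma^2)$ [Sacks (1958)]. Lai and Robbins (1979, 1981) attained the optimal variance in regression models by using a truncated estimate of $\gamma$.

Wu (1985) proposed instead to fit the logistic curve
$$F(a+bx),\qquad F(t)=\frac{pe^t}{1-p+pe^t},\tag{1.3}$$
to all available data and to observe next at its $p$th quantile. He supported the design by simulations and by an approximate equivalence with the adaptive Robbins–Monro scheme. This equivalence suggests that the design is efficient even when (1.3) is false. Ying and Wu (1997) proved consistency and asymptotic normality for location models, in which $b$ is held fixed. They also obtained robustness to misspecification by truncation, and some results for location-scale models. With a fixed slope, efficiency again requires knowledge of $\gamma$; see the review by Cheung (2010). We know of no proof of Wu's claim for the original two-parameter recursion.

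There are two obstacles. First, a convergent design carries little information about the slope. The consistency theorem of Chen, Hu and Ying (1999) requires this information to grow faster than $\log n$, and we shall see that its order is exactly $\log n$. Second, the fitted slope can be negative or nearly zero. The next level may then be arbitrarily remote, and under a false model one remote response can dominate the fit. For correctly specified linear systems, Liu (2026) recently overcame the first obstacle for untruncated least squares by deriving a logarithmic information bound from an energy identity. Lemmas 1 and 3 below play a similar role for the likelihood.

This paper proves Wu's claim under (1.2). The plan comes from Chang and Ying (2009), who studied adaptive tests with known item parameters. They showed that the information diverges, and then excluded unbounded designs by examining the likelihood equation at record times. At such a time every earlier level lies on one side of the estimate, and this conflicts with a martingale bound. With an unknown slope the conflict is no longer immediate. We recover it from the fact that the maximized likelihood ratio against the constant curve $p$ must increase.

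Section 2 states the design and the main theorem. Section 3 shows that the design generates information about the slope, Section 4 proves boundedness, and Section 5 completes the proof. Section 6 contains concluding remarks. Four technical proofs are given in the Appendix.

**2. The logit-MLE design with an estimated slope.** Sums without limits run over $1\le i\le n$, and bars denote averages. Put $w=p(1-p)$ and $W_n=\sum(x_i-\bar x_n)^2$. The design has three steps.

1. *Initialization.* Take observations in any manner until, at a finite stopping time $n_0$, the two kinds of response overlap:
$$\min_{Y_i=1}x_i<\max_{Y_i=0}x_i,\qquad \min_{Y_i=0}x_i<\max_{Y_i=1}x_i.\tag{2.1}$$

2. *Estimation.* For $n\ge n_0$, let $(a_n,b_n)$ solve
$$\sum[Y_i-F(a+bx_i)]=0,\qquad \sum x_i[Y_i-F(a+bx_i)]=0.\tag{2.2}$$
Under (2.1) the solution exists and is unique [Silvapulle (1981)].

3. *Design.* If $b_n\ne0$, set $x_{n+1}=-a_n/b_n$. If $b_n=0$, regard the fitted quantile as infinite and choose, by any fixed rule, a level with $|x_{n+1}-\bar x_n|\ge n\sqrt{W_n}$.

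THEOREM 1. *Under (1.1) and (1.2), for any initial data satisfying (2.1),*
$$x_n\to\theta\quad\text{and}\quad b_n\to\gamma/w\qquad\text{a.s.},\tag{2.3}$$
$$\sqrt n\,(x_{n+1}-\theta)\to_{\mathcal L}N(0,w/\gamma^2),\tag{2.4}$$
$$\frac1{\log n}\sum(x_i-\theta)^2\to\frac w{\gamma^2}\qquad\text{a.s.}\tag{2.5}$$

REMARK 1. The variance in (2.4) is that of the best Robbins–Monro scheme with $\gamma$ known. By (2.3) and (2.4), $b_n\sqrt{nw}\,(x_{n+1}-\theta)\to_{\mathcal L}N(0,1)$. Confidence intervals based on this statistic are therefore asymptotically valid for every curve satisfying (1.2).

REMARK 2. There is no condition on the tails of $M$. It may have jumps or flat parts, it may reach 0 and 1, or it may stay away from them because of guessing and lapses.

EXAMPLE 1. The following is a binary version of an example of Lai and Robbins (1982). Let $K_1<\theta<K_2$ with $M(K_1)>0$ and $M(K_2)<1$, and project each level in step 3 onto $[K_1,K_2]$. Begin with $k$ trials at each endpoint. For large $k$, the strong law gives positive probability to the following event: exactly one response at $K_1$ is 0, and the running proportion of ones at $K_2$ stays in $(p,1-1/k)$ from the $k$th trial there onward. A fit to two levels reproduces the two proportions. On this event its slope is therefore negative and its quantile exceeds $K_2$, so the design stays at $K_2$ forever.

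**3. Growth of the likelihood and dispersion of the levels.** We condition on the initial data and, by translation, take $\theta=0$. The letters $c$ and $C$ denote positive constants that may change from line to line. In almost sure statements they may depend on the sample path. Put
$$\xi_i=Y_i-p,\quad m_i=M(x_i)-p,\quad \varepsilon_i=\xi_i-m_i,\quad S_n=\sum\xi_i,\quad E_n=\sum\varepsilon_i,$$
$$Q_n=\sum x_i^2,\quad V_n=\sum x_i^2\wedge1,\quad \Gamma_n=\sum x_i^2\wedge|x_i|,\quad R_n=\max_{i\le n}|x_i|,$$
and $\ell_n=\log\log(n+Q_n)$. By (1.2),
$$x_im_i\ge0,\qquad |m_i|\asymp|x_i|\wedge1.\tag{3.1}$$
The arguments are symmetric under $(x,Y,p)\mapsto(-x,1-Y,1-p)$, so we often treat one sign only.

We use three standard facts. First, if $h_i$ is predictable and $H_n=3+\sum h_i^2$, then
$$\sum h_i\varepsilon_i=O\big(\sqrt{H_n\log\log H_n}\big)\qquad\text{a.s.}\tag{3.2}$$
This is the method of mixtures [Robbins (1970)]. By Hoeffding's lemma, $\sum_{l\ge1}l^{-2}\cosh(2^{-l}\sum h_i\varepsilon_i)\exp(-4^{-l}H_n/8)$ is a nonnegative supermartingale, hence a.s. bounded, and one takes $4^l\asymp H_n/\log\log H_n$.

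The second is the conditional Borel–Cantelli lemma. For adapted events, the number that occur and the sum of their conditional probabilities are either both finite or asymptotically equal. The third follows from Lévy's zero–one law: for arbitrary events $\mathcal E_n$,
$$P(\mathcal E_n\mid\mathcal F_n)\to0\quad\text{a.s. on }\{\text{finitely many }\mathcal E_n\text{ occur}\}.\tag{3.3}$$

Let $\psi(t)=\log(1-p+pe^t)-pt$ and $g=\psi'=F-p$. For an affine function $v(x)=a+bx$, put $\|v\|=|a|+|b|$ and
$$\Lambda_n(v)=\sum[\xi_iv(x_i)-\psi(v(x_i))].$$
This is the log likelihood ratio of $F\circ v$ against the constant curve $p$. It is concave in $v$, and its $i$th term is at most $C_0\wedge|v(x_i)|$, where $C_0=\log(1/w)$. Its maximizer is $u_n(x)=a_n+b_nx$. Among constants the maximizer is $\delta_n=g^{-1}(\bar\xi_n)$. Define
$$L_n=\Lambda_n(u_n),\qquad A_n=\Lambda_n(\delta_n),\qquad B_n=L_n-A_n,\qquad\Delta_n=L_{n+1}-L_n.$$
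Thus $A_n$ measures the departure of the response rate from $p$, and $B_n$ measures the evidence for a nonzero slope.

Since $g'\le1/4$ and $|(\log g')'|\le1$, Taylor's formula and (2.2) give, for every affine $v$,
$$\frac16\sum g'(v(x_i))\{(v-u_n)^2(x_i)\wedge1\}\le L_n-\Lambda_n(v)\le\frac18\sum(v-u_n)^2(x_i).\tag{3.4}$$
Take $v=0$, and note that $A_n/n$ is the Bernoulli divergence of $\bar Y_n$ from $p$. This gives
$$\sum u_n(x_i)^2\wedge1\le CL_n,\qquad A_n\asymp n\bar\xi_n^2.\tag{3.5}$$
Let $D_n=\sum(x_i-\bar x_n)\xi_i$. By (2.2), $D_n=\sum(x_i-\bar x_n)g(u_n(x_i))$. Also, $\Lambda_n(\delta_n+t(x-\bar x_n))\ge A_n+tD_n-t^2W_n/8$ for all $t$. Hence
$$\operatorname{sgn}D_n=\operatorname{sgn}b_n,\qquad|D_n|\le|b_n|W_n/4,\qquad B_n\ge2D_n^2/W_n.\tag{3.6}$$
By (2.1) and compactness, for every $v$ there is an $i\le n_0$ with $\xi_iv(x_i)\le-c\|v\|$. Since $L_n\ge0$, it follows that
$$\Lambda_{n_0}(v)\le C-c\|v\|,\qquad\|u_n\|\le Cn.\tag{3.7}$$
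Finally, $W_n\ge c(1+R_n)^2$. So, for large $n$,
$$b_n=0\quad\text{implies}\quad|x_{n+1}|>2(1+R_n).\tag{3.8}$$
The constants in (3.1), (3.4)–(3.8) and the next two lemmas are nonrandom, as is the meaning of "large $n$" there.

LEMMA 1. *Always $\Delta_n\le C_0$. For large $n$, $\Delta_n\ge c/n$ and $L_n\ge c\log n$. If $b_n>0$ and $A_{n+1}<L_n$, then $b_{n+1}>0$.*

PROOF. The first bound holds because each term of $\Lambda_{n+1}$ is at most $C_0$. If $b_n\neq0$, then $u_n(x_{n+1})=0$, so
$$\Lambda_{n+1}(u_n+t)\ge L_n+t\xi_{n+1}-(n+1)t^2/8.$$
Maximizing over $t$ gives $\Delta_n\ge2w^2/(n+1)$. If $b_n=0$, take $v$ with $v(\bar x_n)=\delta_n$ and $v(x_{n+1})=\xi_{n+1}$. As $|\delta_n|\le\log n+C$, (3.4) gives $\Lambda_{n+1}(v)\ge L_n-o(1)+7w^2/8$.

If $b_n>0\ge b_{n+1}$, the segment from $u_n$ to $u_{n+1}$ contains a constant function. Concavity then gives $A_{n+1}\ge\Lambda_{n+1}(u_n)=L_n$. □

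Call $[-1,1]$ and the intervals $\pm(2^l,2^{l+1}]$, $l\ge0$, *shells*. The next lemma, proved in the Appendix, says that $L_n$ can grow quickly only if the design visits many shells.

LEMMA 2. *For large $n$ and any union $\mathcal I$ of at most $n^{2/3}$ shells, the sum of $\Delta_j$ over $n_0\le j<n$ with $x_{j+1}\in\mathcal I$ is at most $Cn^{0.95}$. In particular,*
$$R_n\le\exp(n^{0.6})\quad\text{implies}\quad L_n\le Cn^{0.95}\ \text{ and }\ |\bar\xi_n|\le Cn^{-0.025}.\tag{3.9}$$

Noise alone cannot account for the growth of $L_n$ in Lemma 1. This forces the levels to spread.

LEMMA 3. *Almost surely, $\log n+L_n+\|u_n\|=O(V_n)$.*

PROOF. Let $\Lambda_n^*$ and $\sum^*$ retain only the indices $n_0<i\le n$ with $|x_i|\le1$. By (3.7),
$$L_n+c\|u_n\|\le\Lambda_n^*(u_n)+CV_n.$$
For fixed $v$, the Cauchy–Schwarz inequality bounds the conditional mean of the square root of the $i$th likelihood ratio by $(1+m_i^2/w)^{1/2}$. Thus $\exp\{\Lambda_n^*(v)/2-\sum^*m_i^2/(2w)\}$ is a supermartingale.

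Mix these supermartingales over $v(x)=2^{-k/2}r+sx$, where $k\ge1$ and $r,s\in\mathbb Z$, with weights $\{k(1+|r|)(1+|s|)\}^{-2}$. Almost surely, for all $n$ and all such $v$,
$$\Lambda_n^*(v)\le CV_n+4\log\{k(1+|r|)(1+|s|)\}.$$
Choose $k$ with $2^{k-1}\le n<2^k$, and write $u_n$ as a convex combination of the four surrounding grid points. Averaging Taylor expansions about $u_n$ cancels the linear term. So one of these points satisfies $\Lambda_n^*(v)\ge\Lambda_n^*(u_n)-(1+V_n)/4$.

By (3.5), $n(a_n^2\wedge1)\le CL_n+2(1+b_n^2)V_n$. Hence $|r|$ and $|s|$ are bounded by a polynomial in $J=L_n+\|u_n\|$ and $V_n$. It follows that
$$J\le C\{V_n+\log\log n+\log(2+J)\}.$$
Since $J\ge c\log n$, the last two terms can be absorbed into the left side. □

The levels also cannot collapse around a point other than $\theta$, even a point that moves with $n$. The proof is in the Appendix.

LEMMA 4. *With probability one, there is no subsequence along which, for some $z=z_n\ne0$,*
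$$\sum(x_i-z)^2\wedge(1\vee z^2)=o(nz^2).\tag{3.10}$$

LEMMA 5. *Almost surely, $Q_n=O(W_n)$, and along any subsequence with $\bar\xi_n\to0$ we eventually have $D_n\ge c\Gamma_n-C\sqrt{Q_n\ell_n}$.*

PROOF. Since $Q_n=W_n+n\bar x_n^2$, the first assertion is Lemma 4 with $z=\bar x_n$. By (3.2),
$$D_n=\sum(x_i-\bar x_n)m_i+O(\sqrt{Q_n\ell_n}).\tag{3.11}$$
Suppose that the sum in (3.11) is at most $o(\Gamma_n)$ along a subsequence with $\bar\xi_n\to0$. There $\bar m_n\to0$, $\sum x_im_i\ge c\Gamma_n$ and $\sum|x_i|\le\Gamma_n+n$. Consequently $\rho=(\Gamma_n/n)^{1/4}\to0$.

Let $nz$ and $Q'$ be the sums of $x_i$ and $x_i^2$ over $|x_i|\le\rho$, and put $\Gamma'=\Gamma_n-Q'$. The remaining $|x_i|$ add up to at most $\Gamma_n/\rho=\rho\sqrt{n\Gamma_n}$. By (1.2) and (3.1),
$$\sum x_i=nz+o(\sqrt{n\Gamma_n}),\qquad\sum m_i=\gamma nz+o(\sqrt{n\Gamma_n}),$$
and so
$$\sum(x_i-\bar x_n)m_i\ge\gamma(Q'-nz^2)+c\Gamma'-o(\Gamma_n).$$
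The nonnegative quantities $Q'-nz^2$ and $\Gamma'$ are therefore $o(\Gamma_n)$, and $nz^2\sim\Gamma_n$. But then $\sum(x_i-z)^2\wedge1\le Q'-nz^2+4\Gamma'=o(nz^2)$, contrary to Lemma 4. □

**4. Record times and boundedness of the design.**

THEOREM 2. *Under the conditions of Theorem 1, $\sup_n|x_n|<\infty$ a.s.*

Call $n$ a *record time* if $|x_{n+1}|>R_n$, and let $\mathcal R$ be the set of record times with $R_n\le\exp(n^{0.6})$. Call $n$ *corrective* if
$$b_n>0,\qquad A_n>L_n/2,\qquad x_{n+1}S_n<0.$$
At such a time the next response tends to reduce $|S_n|$. Call $n$ *safe* if $b_n>0$ and $n$ is not corrective. By Lemma 1 and (3.5), $A_n>L_n/2$ implies $S_n^2\ge cn\log n$. Hence $S_n$ keeps its sign during a late run of corrective times, and by (3.2) every such run is a.s. finite.

We shall show that infinitely many records produce infinitely many safe times, whereas a late safe time rules out infinitely many records. We begin with the record argument.

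LEMMA 6. *Almost surely on $\{R_n\to\infty\}$, $B_n=o(L_n)$ along $\mathcal R$. Moreover, if $n\in\mathcal R$ is large and $x_{n+1}\xi_{n+1}>0$, then $b_{n+1}>0$ and $B_{n+1}\ge c/\ell_n$.*

PROOF. Let $X=x_{n+1}>R_n\ge1$. By (3.9), $\bar m_n\to0$, so at least $cn$ of the earlier levels are below $1/2$. At these levels $|u_n(x_i)|\ge|b_n|X/2$. Thus (3.5) and (3.9) give
$$|b_n|X\le C\sqrt{L_n/n}\le Cn^{-0.025}.$$
Since $Q_n\le X\Gamma_n$, (3.6) gives $|D_n|\le Cn^{-0.025}\Gamma_n$. Comparison with Lemma 5 yields $\Gamma_n\le C\sqrt{X\Gamma_n\ell_n}$. As $\ell_n\le\log n$ for large $n\in\mathcal R$, we obtain
$$\Gamma_n\le CX\ell_n,\qquad Q_n\le CX^2\ell_n,\qquad D_n=o(X),\qquad\bar x_n=o(X).$$
Now (3.4) with $v=a_n$ gives $B_n\le b_n^2Q_n/8\le CL_n\ell_n/n=o(L_n)$. If $Y_{n+1}=1$, then
$$D_{n+1}=D_n+\frac n{n+1}(X-\bar x_n)(1-\bar Y_n)\ge cX,$$
while $W_{n+1}\le CX^2\ell_n$. The second assertion follows from (3.6). □

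The next lemma, proved in the Appendix, limits how fast a slope of the wrong sign can drive the design away.

LEMMA 7. *Almost surely on $\{b_n\le0\text{ for all large }n\}$, $\log R_n=O(\sqrt n\log n)$.*

LEMMA 8. *Almost surely on the event that there are finitely many safe times,*
$$(B_n+|\bar\xi_n|)\big(\sqrt{Q_n}\wedge|\bar\xi_n|^{-1}\big)\to0\quad\text{along the times with }b_n>0.\tag{4.1}$$

PROOF. We have
$$A_{j+1}-A_j\le\Lambda_{j+1}(\delta_{j+1})-\Lambda_j(\delta_{j+1})=\log(1+\xi_{j+1}\bar\xi_{j+1}/w).$$
Use $\log(1+t)\le t-ct^2$ on $(-1,1/w]$ and $|\bar\xi_{j+1}-\bar\xi_j|\le1/j$. At a large corrective time $j\bar\xi_j^2\ge c\log j$, so
$$A_{j+1}-A_j\le\xi_{j+1}\bar\xi_j/w-c\bar\xi_j^2.\tag{4.2}$$
Here $m_{j+1}\bar\xi_j\le0$. By Hoeffding's lemma, there is a nonrandom $c_0>0$ such that $E(e^{\alpha A_{j+1}}\mid\mathcal F_j)\le e^{\alpha A_j}$ at such a time, provided that
$$0<\alpha\le c_0(1+|m_{j+1}/\bar\xi_j|).\tag{4.3}$$

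For $\mathcal F_n$-measurable $\alpha>0$, let $\mathcal E_n(\alpha)$ be the event that $n$ is corrective and that some $j>n$ either is safe, or is corrective, has $A_j<L_n$ and violates (4.3). We claim that, at large corrective $n$,
$$P(\mathcal E_n(\alpha)\mid\mathcal F_n)\ge w\big(1-e^{-\alpha(B_n+|\bar\xi_n|)}\big).\tag{4.4}$$
With conditional probability at least $w$ we have $\xi_{n+1}S_n<0$, and then (4.2) gives $A_{n+1}\le L_n-B_n-|\bar\xi_n|$. Let $\tau$ be the first $j>n$ that is not corrective, or has $A_j\ge L_n$, or violates (4.3). It is a.s. finite. Given the response just described, optional stopping bounds the probability of $A_\tau\ge L_n$ by $e^{-\alpha(B_n+|\bar\xi_n|)}$. If instead $A_\tau<L_n$, then Lemma 1 gives $b_\tau>0$, so $\mathcal E_n(\alpha)$ occurs. This proves (4.4).

Now suppose that there are finitely many safe times. Then $\mathcal E_n(c_0)$ occurs finitely often. By (3.3) and (4.4), $B_j+|\bar\xi_j|\to0$ along corrective times. Along these times, (3.4) with $v=\delta_j$ gives
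$$j\{u_j(\bar x_j)-\delta_j\}^2+b_j^2W_j\to0.$$
By Lemma 5, $b_j^2Q_j\to0$, and so $a_j=\delta_j+o(j^{-1/2})$. Since $|\delta_j|\ge4|\bar\xi_j|\ge j^{-1/2}$, eventually $|x_{j+1}|=|a_j|/b_j\ge|\bar\xi_j|\sqrt{Q_j}$.

If $n<j$ are both corrective and $A_j<L_n$, then $A_j<2A_n$ and $|\bar\xi_j|\le C|\bar\xi_n|$. Hence, for large $n$, (3.1) gives
$$|m_{j+1}/\bar\xi_j|\ge c_1\big(\sqrt{Q_n}\wedge|\bar\xi_n|^{-1}\big)$$
with $c_1$ nonrandom. Let $\alpha_n$ be $c_0$ times the right side. Then $\mathcal E_n(\alpha_n)$ occurs finitely often, and (3.3) and (4.4) give (4.1). □

Put $Z_n=n\bar Y_n(1-\bar Y_n)$ and $G_n=L_nZ_n/n$. Up to a factor of 2, $Z_n$ is the count of the rarer response.

LEMMA 9. *Almost surely $G_n\to\infty$. Almost surely on the event that there are infinitely many safe times, $b_n>0$ and $B_n\ge cG_n$ for all large $n$.*

PROOF. *Step 1: $Z_n\to\infty$.* Suppose that only finitely many responses are 0. By the conditional Borel–Cantelli lemma, the levels are eventually positive. Also $L_n\ge A_n\ge cn$, so (3.9) forces $R_n>\exp(n^{0.6})$ for large $n$, and $\bar x_n\to\infty$. Thus $D_n=\sum_{Y_i=0}(\bar x_n-x_i)$ and $b_n$ are eventually positive. But $\Delta_n>0$ and $Y_{n+1}=1$ imply $u_{n+1}(x_{n+1})>0$, whence $x_{n+2}<x_{n+1}$. The levels would then be bounded, a contradiction.

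If $|\bar\xi_n|\le w/2$, then $G_n\ge cL_n\ge c\log n$. Otherwise $L_n\ge cn$ and $G_n\ge cZ_n$. In both cases $G_n\ge c\log Z_n\to\infty$.

*Step 2: $B_n\ge cG_n$ at large safe times.* Suppose that $B_n=o(G_n)$ along safe times. Then $A_n\sim L_n$, and we may assume that $S_n>0$ and $x_{n+1}\ge0$. Let $u_n(z)=\delta_n$. Then $z>0$ and $\bar\xi_n\le\delta_n\le b_nz$, so $\rho=z/\bar\xi_n$ is at least $z\vee b_n^{-1}$.

By (3.4) with $v=\delta_n$, $\sum\{b_n^2(x_i-z)^2\wedge1\}=o(n\bar\xi_n^2)$. Hence
$$\sum(x_i-z)^2\wedge\rho^2=o(nz^2).$$
As $\rho\ge z$, Lemma 4 forces $\rho\to0$. Only $o(n\bar\xi_n^2)$ levels are farther than $\rho$ from $z$. The absolute values of the others add up to $O(nz)=o(n\bar\xi_n)$. So $\sum|m_i|=o(S_n)$. By (3.2), also $E_n=o(S_n)$. This contradicts $S_n=\sum m_i+E_n$.

*Step 3: the times in between.* Let $k$ be a large safe time. Let $j>k$ be such that all times strictly between $k$ and $j$ are corrective. We claim that $B_j\ge cG_j$, with $c$ independent of $k$ and $j$. This gives $A_j<L_j-C_0\le L_{j-1}$, so $b_j>0$ by Lemma 1. Then $j$ is safe or corrective, and the lemma follows by induction.

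The claim is clear if $A_j\le L_j/2$. Otherwise $G_j\asymp Z_j\bar\xi_j^2$, and $S_k,\ldots,S_j$ have one sign, say positive. The levels $x_{k+2},\ldots,x_j$ are then negative. By the conditional Borel–Cantelli lemma, there are $O(Z_j)$ negative levels up to time $j$. So (3.2), with $h_i=1\{x_i<0\}$, gives
$$\bar\xi_j(S_j-S_k)^+=O\big(\sqrt{G_j\log\log Z_j}\big)=o(G_j).$$
Let $\nu$ be the number of zeros among $Y_{k+1},\ldots,Y_j$, and let $\kappa\ge2\bar\xi_j^2$ be the Bernoulli divergence of $p$ from $\bar Y_j$. Then
$$A_j-A_k\le\Lambda_j(\delta_j)-\Lambda_k(\delta_j)=\frac{(S_j-S_k)\log(\bar Y_j/p)-\nu\kappa}{1-p}\le o(G_j)-2\nu\bar\xi_j^2.$$
By Step 2, therefore,
$$B_j\ge cG_k+(L_j-L_k)+2\nu\bar\xi_j^2-o(G_j).$$
On the other hand, $1-\bar Y_j\le1-\bar Y_k+\nu/j$ and $L_k\le L_j\le Cj\bar\xi_j^2$. Hence
$$G_j\le L_j(1-\bar Y_j)\le G_k/p+(L_j-L_k)+C\nu\bar\xi_j^2.$$
The last two displays prove the claim. □

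A counting argument, given in the Appendix, turns Lemma 9 into a bound on the range.

LEMMA 10. *Almost surely on the event that there are infinitely many safe times, $\log R_n=O(\sqrt n\log^2n)$.*

PROOF OF THEOREM 2. Suppose that $R_n\to\infty$. There are three cases.

First, let there be infinitely many safe times. By Lemma 10, every large record time belongs to $\mathcal R$. At these times $\bar\xi_n\to0$, so Lemma 9 gives $B_n\ge cL_n$. This contradicts Lemma 6.

Second, let there be finitely many safe times, and let $\mathcal R$ be infinite. At a record time, the event $x_{n+1}\xi_{n+1}>0$ has conditional probability at least $w$. So it occurs for infinitely many $n\in\mathcal R$. For these $n$, Lemma 6 gives $b_{n+1}>0$ and $B_{n+1}\ge c/\ell_n$. Moreover, $\sqrt{Q_n}/\ell_n\to\infty$ by Lemma 3, and $\ell_n\bar\xi_{n+1}\to0$ by (3.9). This contradicts (4.1).

Third, let both sets be finite. Then $R_n>\exp(n^{0.6})$ for all large $n$, since otherwise the next record time would belong to $\mathcal R$. At a large corrective time the left side of (4.1) would thus be at least 1. Hence $b_n\le0$ for all large $n$, and Lemma 7 gives a contradiction. □

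**5. Consistency and asymptotic normality.**

PROOF OF THEOREM 1. We treat in turn the levels, the slope, the limit distribution and the sum in (2.5).

*The levels.* By Theorem 2, (3.9) and Lemmas 3 and 5, almost surely
$$L_n=o(n),\qquad \bar\xi_n\to0,\qquad \Gamma_n\asymp V_n\asymp W_n\asymp Q_n\ge c\log n.$$
Lemma 5 gives $D_n\ge cQ_n$. So (3.6) and Lemma 3 give $b_n\ge c$ and $L_n\asymp Q_n$. Write $t=x_{n+1}$, so that $u_n(x)=b_n(x-t)$. Since the levels are bounded, (3.5) yields
$$\sum(x_i-t)^2=O(Q_n).\tag{5.1}$$
Therefore $nt^2=O(Q_n)=o(n)$, and $x_n\to0$.

*The slope.* Now $\sum(m_i-\gamma x_i)^2=o(Q_n)$, so (3.11) gives $D_n=\gamma W_n+o(Q_n)$. By (2.2), (3.5) and (5.1),
$$\sum(x_i-t)g(b_n(x_i-t))=D_n+(\bar x_n-t)S_n=O(Q_n).$$
For fixed $K$, only a bounded number of levels have $|x_i-t|>1/K$. If $b_n\ge K$, the left side is therefore at least $cK\{W_n-O(1)\}$, with $c$ independent of $K$. Taking $K$ large shows that $b_n$ is bounded.

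Thus $e_i=g(u_n(x_i))-wu_n(x_i)$ satisfies $|e_i|\le C(x_i-t)^2$. Hence $\sum|e_i|=O(Q_n)$ and $\sum e_i^2=o(Q_n)$. It follows that
$$D_n=\sum(x_i-\bar x_n)g(u_n(x_i))=wb_nW_n+o(Q_n).$$
Comparing the two expressions for $D_n$ proves (2.3).

*The limit distribution.* Let $T_n=\sum|x_i|$. Then $T_n\to\infty$ and $Q_n=o(T_n)$. The first equation in (2.2) gives $S_n=wb_nn(\bar x_n-t)+O(Q_n)$, whereas (1.2) gives $S_n=\gamma n\bar x_n+E_n+o(T_n)$. Hence
$$x_{n+1}=-\frac{E_n}{wb_nn}+o\Big(\frac{T_n}n\Big)\qquad\text{a.s.}\tag{5.2}$$
In particular, eventually $T_{n+1}\le\{1+1/(4n)\}T_n+2|E_n|/(\gamma n)$. Iterating this, and using $E|E_j|=O(\sqrt j)$, we get
$$T_n=O\Big(n^{1/4}\Big\{1+\sum_{j<n}j^{-5/4}|E_j|\Big\}\Big)=O_P(\sqrt n).$$
The $\varepsilon_i$ are bounded, and their conditional variances tend to $w$. The martingale central limit theorem [Hall and Heyde (1980)] gives $E_n/\sqrt n\to_{\mathcal L}N(0,w)$. Now (2.4) follows from (5.2).

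*The sum of squares.* Add up the identities
$$\frac{E_j^2}{j(j+1)}=\frac{E_j^2}j-\frac{E_{j+1}^2}{j+1}+\frac{2E_j\varepsilon_{j+1}}{j+1}+\frac{\varepsilon_{j+1}^2}{j+1}.$$
The last terms contribute $(w+o(1))\log n$. By (3.2), the telescoping terms contribute $O(\log\log n)$, and the cross terms contribute $o(\sum E_i^2/i^2)+O(1)$. So $\sum E_i^2/i^2\sim w\log n$. Hardy's inequality gives $\sum(T_i/i)^2\le4Q_n$. By (5.2) and the triangle inequality in $\ell^2$,
$$\sqrt{Q_{n+1}}=(1+o(1))\gamma^{-1}\sqrt{w\log n}+o(\sqrt{Q_n}),$$
which is (2.5). □

**6. Discussion.** The logit-MLE design attains the optimal Robbins–Monro variance without a tuning constant and without a correct model. Observing at the fitted quantile forces the likelihood ratio $L_n$ to increase. That increase in turn forces enough dispersion to estimate the slope. By (2.5) and Lemma 5 the dispersion has order $\log n$, which is the boundary case left out by the general theory of adaptive designs.

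Since information about the slope accumulates so slowly, Theorem 1 should not be read as a guarantee for short tests. Truncation may still be useful there, although Example 1 shows that it needs care. The theorem also assumes a continuum of available levels. Finally, the proof uses the canonical link through (2.2) and (3.4), so the corresponding question for a probit working model is not settled here.

## APPENDIX

PROOF OF LEMMA 2. We first show that, for $j\le n$,
$$\Lambda_j(v)\ge L_j-1\quad\text{implies}\quad\#\{i\le j:|v(x_i)|\le2\log n\}\ge c\|v\|-C.\tag{A.1}$$
Consider the terms of $\Lambda_j(v)-\Lambda_j(v/2)$, whose sum is at least $-1$. A term with $\xi_iv(x_i)>0$ is at most $Ce^{-|v(x_i)|/2}$. The others are nonpositive, and one initial term is at most $C-c\|v\|$. This proves (A.1).

Let $\eta=n^{-1/18}$. Call $j<n$ *heavy* if $x_{j+1}\in\mathcal I$, $b_j\ne0$ and $\Delta_j>\eta$. Then $|u_{j+1}(x_{j+1})|>\eta$, so some $v_j$ on the segment from $u_j$ to $u_{j+1}$ has $|v_j(x_{j+1})|=\eta$. By concavity $\Lambda_{j+1}(v_j)\ge L_j$, and hence $\Lambda_j(v_j)\ge L_j-\eta$.

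Give the shell $[-1,1]$ the scale $r=1$, and $\pm(2^l,2^{l+1}]$ the scale $r=2^l$. Put $s_j=r(|u_j'|\vee|v_j'|)$, where $r$ is the scale of the shell containing $x_{j+1}$. Within distance $\eta r/(4s_j)$ of $x_{j+1}$ we have $|v_j|\le2$ and $|v_j-u_j|\ge\eta/2$. By (3.4), at most $C/\eta$ earlier levels lie there. Consequently, a subinterval of length $tr$ of the shell contains $x_{j+1}$ for at most
$$C\eta^{-1}(1+tH/\eta)\tag{A.2}$$
heavy $j$ with $s_j\le H$. In particular, at most $Cn^{5/6}\eta^{-2}$ heavy $j$ have $s_j\le n^{1/6}$.

Next let $H\le s_j<2H$, where $H\ge n^{1/6}$. Let $v$ be the steeper of $u_j$ and $v_j$. Since $|v(x_{j+1})|\le1$, we have $\|v\|\ge H-1$. By (A.1), at least $cH$ of $x_1,\ldots,x_n$ lie within $3r\log n/H$ of $x_{j+1}$.

Cut each shell into equal cells of length comparable to $r\log n/H$. When enlarged by $3r\log n/H$ on each side, the cells have bounded overlap. So at most $Cn/H$ cells contain such an $x_{j+1}$. By (A.2), each accounts for at most $C\eta^{-2}\log n$ values of $j$. Summing over dyadic $H$ shows that there are at most $Cn^{5/6}\eta^{-2}\log n$ heavy indices in all.

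By (3.8), at most $n^{2/3}+C$ indices with $x_{j+1}\in\mathcal I$ have $b_j=0$. The required sum is therefore at most $\eta n+Cn^{17/18}\log n\le Cn^{0.95}$. □

PROOF OF LEMMA 4. Suppose that (3.10) holds with $z>0$. Then all but $o(n)$ of the levels lie in $[z/2,2z]$. If $z$ is bounded away from zero along a subsequence, then $\bar m_n\ge c$ and $A_n\ge cn$ there. But this interval meets a bounded number of shells, so Lemmas 1 and 2 give $L_n=o(n)$, which is impossible. We may thus assume that $z\to0$. Put
$$T=nz^2=o(n),\qquad J=\sum(x_i-z)^2\wedge1=o(T).$$

Fix $\lambda\in(0,1)$ and let $k=\lceil\lambda n\rceil$. For $j\le n$ we have $V_j\le2jz^2+2J$. By Lemma 3, there is a $K$, not depending on $\lambda$, such that for large $n$
$$\log n+L_k\le K\lambda T,\qquad L_j+\|u_j\|\le KT\quad(k\le j\le n).\tag{A.3}$$
The levels in $[z/2,2z]$ contribute at least $cnz$ to $\sum m_i$. The negative levels contribute at least $-CJ/z=-o(nz)$. By (3.2) and (A.3), $E_n=o(nz)$. Hence $L_n\ge A_n\ge cT$. We shall prove that
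$$L_n-L_k\le C\log n+o(T),\tag{A.4}$$
with $C$ independent of $\lambda$. For small $\lambda$, (A.3) and (A.4) then contradict $L_n\ge cT$.

There are $O(J)=o(T)$ levels outside $[-1,1]$, so their steps may be ignored. By (3.8), the remaining steps $j\in[k,n)$ have $u_j(x_{j+1})=0$.

Let $\mu$ be a median of $x_1,\ldots,x_k$. Then $\mu\in[z/2,2z]$. An affine function is at least as large in absolute value at half of these levels as it is at $\mu$. So (3.5) and (A.3) give $|u_j(\mu)|\le1$ for $k\le j\le n$.

Put $\rho_l=2^l/(KT)$. Divide the levels in $[-1,1]$ into class 0, where $|x-\mu|\le\rho_0$, and classes $l\ge1$, where $\rho_{l-1}<|x-\mu|\le\rho_l$. There are $O(\log T)$ classes. Their sizes satisfy $N_0\le n$, and $N_l=O(T^3)$ for $l\ge1$, because $\sum(x_i-\mu)^2\wedge1=O(T)$.

Suppose that $x_{j+1}$ is in class $l$, and put $t=1\wedge|u_{j+1}(x_{j+1})|$. Then $\Delta_j\le Ct$. Choose $v$ on the segment from $u_j$ to $u_{j+1}$ with $|v(x_{j+1})|=t$. As in the preceding proof, $L_j-\Lambda_j(v)\le t$.

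Both $u_j$ and $v$ are bounded by 1 at $\mu$ and at $x_{j+1}$, and their slopes are at most $1/\rho_0$ in absolute value. Their slopes are therefore at most $4/\rho_l$, and both functions are bounded by 5 on class $l$.

Let $f_i=(1,(x_i-\mu)/\rho_l)^{\mathsf T}$. Then $(v-u_j)(x_i)=\phi^{\mathsf T}f_i$ with $|\phi|\le C$. Define
$$\Omega_j=N_l^{-1}I+\sum_{i\le j,\ x_i\in\text{class }l}f_if_i^{\mathsf T},\qquad h_j=f_{j+1}^{\mathsf T}\Omega_j^{-1}f_{j+1}.$$
By the Cauchy–Schwarz inequality and (3.4),
$$t^2\le h_j\,\phi^{\mathsf T}\Omega_j\phi\le Ch_j(t+N_l^{-1}).$$
Hence $t\le N_l^{-1}+C(h_j\wedge1)$. As in Lai and Wei (1982), we use $1+h_j=\det\Omega_{j+1}/\det\Omega_j$, together with $h\wedge1\le2\log(1+h)$. The steps in class $l$ thus contribute at most $C\log(2+N_l)$. The total over all classes is $C\log n+O(\log^2T)$, which proves (A.4). □

PROOF OF LEMMA 7. Let $\sigma_n^2=\sum M(x_i)\{1-M(x_i)\}$. The martingale strong law of Chow (1965) gives $E_n=O(1+\sigma_n^{4/3})$. The conditional Borel–Cantelli lemma gives $\sigma_n^2=O(Z_n)$. So, almost surely for large $n$,
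$$E_n^2\le\sqrt n\,Z_n.\tag{A.5}$$

Consider the block from $n=l^2$ to $n'=(l+1)^2$. Put $\lambda=n/n'$, $q_-=\lambda\bar Y_n$ and $q_+=1-\lambda(1-\bar Y_n)$. Throughout the block, $q_-\le\bar Y_j\le q_+$. Let $h_i=x_i1\{|x_i|>R_n\}$, and let $q_i=q_+$ if $x_i>0$ and $q_i=q_-$ otherwise. Then
$$-D_j=\sum_{i\le j}x_i(\bar Y_j-Y_i)\le U_j:=n'R_n+\sum_{n<i\le j}h_i(q_i-Y_i).$$

Call step $i$ an *overshoot* if $h_i\ne0$ and the response $Y_i=1\{x_i>0\}$ would make $U_i<0$. That response has conditional probability at least $w$, and it gives $b_i>0$. On the event of the lemma there are therefore only finitely many overshoots.

Stop $U$ just before the first overshoot in the block. This is a stopping time, and until then both possible values of $U_i$ are nonnegative. If $Y_i$ had success probability $q_i$, their mean would be $U_{i-1}$.

Put $\pi=n^{-1}\sum_{i\le n}M(x_i)$. By monotonicity, $M(x_i)\ge\pi$ if $h_i>0$, and $M(x_i)\le\pi$ if $h_i<0$. Replacing $M(x_i)$ by $\pi$ can thus only increase the conditional mean of $\sqrt{U_i}$. The Cauchy–Schwarz inequality now gives
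$$E(\sqrt{U_i}\mid\mathcal F_{i-1})\le\sqrt{U_{i-1}(1+\chi_i)},\qquad\chi_i=\frac{(\pi-q_i)^2}{q_i(1-q_i)}\le\frac{2E_n^2}{\lambda nZ_n}+\frac{2(1-\lambda)}\lambda.$$

On the event (A.5), $\chi_i\le C/\sqrt n$, and the block has at most $3\sqrt n$ steps. By the maximal inequality for supermartingales, the stopped process then exceeds $n^2U_n$ with conditional probability at most $C/l^2$. This is summable in $l$.

At a step that is not an overshoot, $|h_i|\le n'U_{i-1}$. Hence $R_{n'}\le(nn')^2R_n$ for all large $l$, and $\log R_{l^2}=O(l\log l)$. □

PROOF OF LEMMA 10. Let $j\le n$ be a record time late enough for Lemma 9 to apply. Put $X=|x_{j+1}|$, and let $k$ be the number of $i\le j$ with $|x_i|>X/n^2$. By (3.7), $|a_j|=b_jX\le Cn$. By (3.4) with $v=a_j$,
$$B_j\le a_j^2(k+n^{-3})/8.\tag{A.6}$$
Since $B_j\to\infty$, we have $k\ge1$. We claim that
$$k\ge cZ_j/\log n.\tag{A.7}$$

We may assume that $k<j/2$, and then (3.5) gives $j(a_j^2\wedge1)\le CL_j$. If $|a_j|\le1$, then (A.7) follows from (A.6) and $B_j\ge cL_jZ_j/j$.

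If $|a_j|>1$, then $L_j\ge cj$, so $B_j\ge cZ_j$. Let $\tilde a$ be the projection of $a_j$ onto $[-\log n,\log n]$, and consider the terms of $\Lambda_j(u_j)-\Lambda_j(\tilde a)$. Each of the $k$ large levels contributes at most $C_0+\log n$. Each other level contributes at most $C/n$, because there $|u_j(x_i)-a_j|\le C/n$, and replacing $a_j$ by $\tilde a$ lowers a term by at most $C/n$. Thus $B_j\le Ck\log n$, and (A.7) follows.

If $x_{j+1}>0$, all earlier fitted probabilities are below $p$, so $\bar Y_j<p$. The conditional Borel–Cantelli lemma then gives $Z_j\ge c\,\#\{i\le j:x_i>0\}$. The case $x_{j+1}<0$ is symmetric. Hence $Z_j\ge c\sqrt n$ at all but $O(\sqrt n)$ of the record times $j\le n$. At those times, by (A.7), at least $c\sqrt n/\log n$ of $|x_1|,\ldots,|x_n|$ lie in $(X/n^2,X]$.

It follows that only $O(\sqrt n\log n)$ of the intervals $(n^{2l},n^{2l+2}]$, $l\ge0$, contain a record value. Since $k\ge1$, late records skip none of these intervals. Therefore $\log R_n=O(\sqrt n\log^2n)$. □
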